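\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The true minimum distance of Hermitian codes\\ from arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matthews and Michel \cite{MM}, Korchm\'aros and Nagy \cite{KN}, and Xing and Chen \cite{XC} showed that a good choice of the divisor raises the minimum distance $d$ of a Hermitian code above its designed value $\delta$. We determine, up to a constant factor, the range in which this can happen. Let $g$ be the genus and $n$ the length of the code. For large $q$, every divisor gives $d=\delta$ when $32g\le\delta\le n-32g$, whereas almost every divisor class gives $d>\delta$ when $\delta\le(2-\varepsilon)g$. For $\delta\le g/2$ we also find the true minimum distance of the code from almost every higher degree place: it is $\frac23(g+\delta)+o(g)$. Both results hold for the Suzuki and Ree curves as well, the first with larger constants. The main tool is a variance inequality in the class group which comes from the double transitivity of the automorphism group.
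\end{abstract}

\section{Introduction}
Let $\cX$ be a curve of genus $g$ over a finite field, $D$ a sum of $n$ distinct rational places, and $G$ a divisor whose support avoids that of $D$. Goppa's construction attaches to these data a functional code $C_L(D,G)$ and a differential code $C_\Omega(D,G)$. The minimum distance $d$ of either code is at least its \emph{designed minimum distance} $\delta$, which is $n-\deg G$ for the first and $\deg G-(2g-2)$ for the second. This bound depends on $G$ only through its degree. One would like to know when, and by how much, a better choice of $G$ improves on it.

For the Hermitian curve over $\F_{q^2}$, the true minimum distance is known when $G$ is supported on one rational place \cite{St,YK} or on two \cite{HK}. For general divisors there are lower bounds; see \cite{DKP}. Matthews and Michel \cite{MM} proposed taking multiples of a place of higher degree. Korchm\'aros and Nagy \cite{KN} worked this out for places of degree $3$, and obtained improvements of order $q$ for certain $\delta\le q^2$. Xing and Chen \cite{XC} found larger improvements by counting divisor classes, an argument which goes back to Vl\u adu\c t \cite{Vl}. These results do not say what an arbitrary divisor can achieve. In particular, they leave open whether some divisor beats the one-point codes at, say, rate $1/2$.

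Our main result, Theorem \ref{th:main}, shows that none does. For large $q$, and $D$ containing all but at most $g$ of the rational places,
\[ d=\delta\quad\mbox{for every $G$ with}\quad 32g\le\delta\le n-32g. \]
Here $n$ is about $q^3$ and $g$ about $q^2/2$. Only the constant can be improved, since the statement is false with any constant less than $2$ in place of $32$. Theorem \ref{th:typical} concerns the small designed distances studied in \cite{KN,XC}. It shows that for $\delta\le g/2$ the code $C_\Omega(D,P)$ from almost every place $P$ of degree $\delta+2g-2$ has
\[ d=\tfrac23(g+\delta)+o(g). \]
We treat the Suzuki and Ree curves along with the Hermitian curve.

The equality $d=\delta$ means that a certain divisor class contains a sum of distinct rational places. Character sums were applied to this kind of problem by Li, Wan and Zhang \cite{LWZ} for elliptic curves. Recently Chen, Hu and Ma \cite{CHM} and Duan and Han \cite{DH} used them to bound the length of MDS codes in higher genus, and we follow their set-up. These works rest on the Weil bound, which is almost trivial on the Hermitian curve and trivial on the Suzuki and Ree curves. An argument in the manner of Ihara \cite{Ih} saves a constant factor; see Lemma \ref{lm:gap}. As there are about $q^{2g}$ characters, this saving alone is of no use until $\delta$ has order $g\log q$.

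In Section \ref{sec:sums} we reach the correct order $g$ without any better estimate for individual characters. We pick a sumset of the rational places which grows slowly. Using double transitivity, we show that adding a random element of this sumset hides almost all information about $O(g)$ further random places. Double transitivity, and variance inequalities combined with it, are known tools in the theory of capacity-achieving codes \cite{KKM,RP}; we take that idea from there. In Section \ref{sec:ex} we compare our results with the earlier ones and say what remains open.

\section{Background and Preliminary Results}
For curves and codes we refer to \cite{HKT,StB}. Throughout, $\cX$ is a Hermitian, Suzuki or Ree curve over $\F_s$, and $q=\sqrt s$. Let $\cR$ be the set of its $N$ rational places. The following data are standard; see \cite[Chapter 12]{HKT} and \cite{La,Sk}.
\[\begin{array}{|l|c|c|c|c|c|}
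\hline & s & g & N & k & \lim gq/N\\ \hline\hline
\mbox{Hermitian} & q^2 & q(q-1)/2 & q^3+1 & 2 & 1/2\\
\mbox{Suzuki} & 2s_0^2 & s_0(s-1) & s^2+1 & 3 & 1/\sqrt2\\
\mbox{Ree} & 3s_0^2 & \frac32s_0(s-1)(s+s_0+1) & s^3+1 & 5 & \sqrt3/2\\ \hline
\end{array}\]
Here $s_0$ is a power of $2$ or $3$, respectively, and $k$ is such that $\cX$ has no places of degrees $2,\ldots,k$. The group $\Gamma$ of $\F_s$-automorphisms of $\cX$ is doubly transitive on $\cR$.

We assume that $D$ is a sum of $n\ge N-g$ distinct rational places. Asymptotic notation refers to $s\to\infty$ and is uniform in $D$ and $G$. We write $\log$ for the logarithm to base $q$ and $\ln$ for the natural logarithm. A set of places is identified with its sum.

All divisors are defined over $\F_s$. Let $\Pic$ be the divisor class group and $\Pic^w$ the set of classes of degree $w$. Each $\Pic^w$ has $h$ elements, where $(q-1)^{2g}\le h\le(q+1)^{2g}$. Thus
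\begin{equation}\label{eq:sizes}
\log h=(2+o(1))g,\qquad N/g=q^{1+o(1)},\qquad \log N=O(1).
\end{equation}

Put $C=D-G$ for the code $C_L(D,G)$ and $C=G-K$ for the code $C_\Omega(D,G)$, where $K$ is a canonical divisor. In both cases $\delta=\deg C$. We always assume $\delta\ge1$.

\begin{lemma}\label{lm:support}
For $S\subseteq\supp D$, the codewords with support in $S$ form a space of dimension $\ell(S-C)$. Hence $d$ depends only on $D$ and the class of $C$, and $d=\delta$ if and only if $C\sim S$ for some $S\subseteq\supp D$.
\end{lemma}
\begin{proof}
These codewords come from $\cL(G-D+S)$, or from $\Omega(G-S)\cong\cL(K-G+S)$. The evaluation map and the residue map are injective because $\delta\ge1$.
\end{proof}

Fix $P_\infty\in\cR$, and extend each character $\chi$ of $\Pic^0$ to $\Pic$ by $\chi(P_\infty)=1$. For $\chi\ne1$, Weil's theorem states that
\begin{equation}\label{eq:L}
\sum_{E\succeq0}\chi(E)x^{\deg E}=\prod_P\bigl(1-\chi(P)x^{\deg P}\bigr)^{-1}=\prod_{j=1}^{2g-2}(1-\omega_jx),\qquad|\omega_j|=q;
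\end{equation}
see \cite[Chapter 9]{Ro}. For a random class $Z$ of fixed degree, let
\[\col(Z)=\sum_z\Pr[Z=z]^2,\qquad\Delta(Z)=\sum_{\chi\ne1}|\E\chi(Z)|^2.\]
By Parseval's identity,
\begin{equation}\label{eq:pars}
\sum_\chi|\E\chi(Z)|^2=h\col(Z),\qquad\Delta(Z)=\frac1h\sum_z\bigl(h\Pr[Z=z]-1\bigr)^2.
\end{equation}
So $Z$ misses at most a proportion $\Delta(Z)$ of the classes of its degree, and its total variation distance from the uniform distribution is at most $\sqrt{\Delta(Z)}$.

\begin{lemma}\label{lm:eff}
\begin{enumerate}
\item[\rm(i)] There are at most $q^{2v+o(g)}$ effective divisors of degree $v\ge0$.
\item[\rm(ii)] Let $E$ be a uniformly random effective divisor of degree $v$, where $g/4\le v\le2g$. Then $|\E\chi(E)|\le q^{-v+o(g)}$ for $\chi\ne1$.
\item[\rm(iii)] Let $P$ be a uniformly random place of degree $r\ge2g-1$. Then $\Delta(P)=o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
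Expanding the zeta function, the number in (i) is at most $\sum_j\binom{2g}{j}q^j\cdot2q^{2(v-j)}=2q^{2v}(1+1/q)^{2g}$.

The number $B_r$ of places of degree $r$ satisfies $rB_r=q^{2r}+O(gq^r)$. Hence in (ii) there are at least $B_v\ge q^{2v}/(2v)$ effective divisors. The sum of $\chi$ over them has absolute value at most $2^{2g}q^v$ by \eqref{eq:L}. This proves (ii).

The logarithmic derivative of \eqref{eq:L} gives $r\sum_{\deg P=r}\chi(P)=O(gq^r)$ for $\chi\ne1$. Therefore $\Delta(P)=O(hg^2q^{-2r})=o(1)$.
\end{proof}

By ``almost all'' we mean all but a proportion $o(1)$. In view of (iii), what holds for almost all classes $C\in\Pic^\delta$ also holds for the codes $C_\Omega(D,P)$ from almost all places $P$ of degree $\delta+2g-2$.

Let $Y_t$ denote the class of a sum of $t$ independent, uniformly random elements of $\cR$. The next estimate is due to Duan and Han \cite[Section 3]{DH}, who have a better constant. We include the short proof.

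\begin{lemma}\label{lm:col}
If $t\le g$ then $\col(Y_t)\le(8g/N)^t$.
\end{lemma}
\begin{proof}
If $\cL(B-P)=\cL(B)\ne0$, then $P$ lies in every effective divisor equivalent to $B$. Given $B$, this leaves at most $\deg B$ choices for $P$.

We count the pairs of tuples with $A=P_1+\ldots+P_t\sim P_1'+\ldots+P_t'$ and $\ell(A)=u+1$. In the chain
\[\cL(K)\supseteq\cL(K-P_1)\supseteq\ldots\supseteq\cL(K-A),\]
all spaces but possibly the last are nonzero, and by Riemann--Roch exactly $u$ inclusions are equalities. So there are at most $\binom tuN^{t-u}(2g)^u$ first tuples. In the chain
\[\cL(A)\supseteq\cL(A-P_1')\supseteq\ldots\supseteq\cL(A-P_1'-\ldots-P_t'),\]
the last space has dimension one, so exactly $t-u$ inclusions are equalities. For each first tuple there are thus at most $\binom tuN^u(2g)^{t-u}$ second tuples. Summing over $u$ gives at most $(8gN)^t$ of the $N^{2t}$ pairs.
\end{proof}

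\section{Codes from almost all places of higher degree}
The lower bound in the following theorem is the counting argument of \cite{Vl,XC}. The upper bound shows that for $\delta\le g/2$ this argument gives the true value for almost all divisors.

\begin{theorem}\label{th:typical}
Fix $\varepsilon>0$, and let $1\le\delta\le2g$. For almost all classes $C\in\Pic^\delta$, and for the codes $C_\Omega(D,P)$ from almost all places $P$ of degree $\delta+2g-2$,
\[\tfrac23(g+\delta)-\varepsilon g\le d\le\max\left\{\tfrac23(g+\delta),\ \delta+\tfrac12g\right\}+\varepsilon g.\]
In particular, $d=\frac23(g+\delta)+o(g)$ for almost all of them when $\delta\le g/2$.
\end{theorem}
\begin{proof}
We may assume $\varepsilon<1/10$. Let $w=\lfloor\frac23(g+\delta)-\varepsilon g\rfloor$. If $d\le w$, then by Lemma \ref{lm:support} we have $C\sim S-E$ for a $w$-subset $S$ of $\supp D$ and an effective divisor $E$ of degree $w-\delta$. Now $\binom nw\le(eN/w)^w=q^{w+o(g)}$. By Lemma \ref{lm:eff}(i), the number of such classes is at most
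\[q^{3w-2\delta+o(g)}\le q^{2g-3\varepsilon g+o(g)}=o(h).\]

For the upper bound, let $w$ be the integer part of the right hand side, $v=w-\delta$ and $t=\min\{w,g\}$. Then $g/2\le v\le g$, and $t+2v\ge(2+\varepsilon)g$ for large $s$, whether $t=w$ or $t=g$. Let $S$ be a uniformly random $w$-subset of $\supp D$. The probability that $S$ lies in a given class is at most $(N/(n-w))^w=q^{o(g)}$ times the probability that $Y_w$ equals this class. Also $\col(Y_w)\le\col(Y_t)$ by \eqref{eq:pars}. Lemma \ref{lm:col} therefore gives $\col(S)\le q^{-t+o(g)}$.

Let $E$ be an independent, uniformly random effective divisor of degree $v$. By Lemma \ref{lm:eff}(ii),
\[\Delta(S-E)\le q^{-2v+o(g)}h\col(S)\le q^{2g-t-2v+o(g)}=o(1).\]
So almost all classes $C$ have the form $S-E$, and then $d\le w$.
\end{proof}

\section{Short sums of rational places}\label{sec:sums}
In this section we show that sums of $O(g)$ rational places represent a positive proportion of the classes of their degree. We use the following constants.
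\[\begin{array}{|l|c|c|c|c|c|}
\hline & \beta_0 & \beta & a & c_1 & c_2\\ \hline\hline
\mbox{Hermitian} & 0.7071\ldots & 0.71 & 7.9 & 8 & 32\\
\mbox{Suzuki} & 0.8740\ldots & 0.875 & 11.5 & 12 & 84\\
\mbox{Ree} & 0.9612\ldots & 0.962 & 23.9 & 24 & 480\\ \hline
\end{array}\]
Here $\beta_0=(\lim gq/N)/\cos\frac{\pi}{k+2}$. The others are chosen so that
\begin{equation}\label{eq:const}
\beta_0<\beta,\qquad2+\bigl(1+(1-\beta^2)^{-1/2}\bigr)^2<a<c_1,\qquad2^a\beta^{c_2-2a}<1.
\end{equation}

First we apply the method of explicit formulas \cite{Ih,Se} to the $L$-function \eqref{eq:L}.

\begin{lemma}\label{lm:gap}
For every $\chi\ne1$, we have $\bigl|\sum_{P\in\cR}\chi(P)\bigr|\le(\beta_0+o(1))N$.
\end{lemma}
\begin{proof}
Denote the left hand side by $M$. As there are no places of degrees $2,\ldots,k$, the logarithmic derivative of \eqref{eq:L} gives $\sum_j\omega_j^i=-\sum_{P\in\cR}\chi(P)^i$ for $1\le i\le k$. Choose $\zeta$ of absolute value $1$ so that the numbers $z_j=\zeta\omega_j/q$ have sum $-M/q$. Then $|z_j|=1$, and $\sum_jz_j^i=O(N/q^2)$ for $2\le i\le k$.

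The numbers $x_i=\sin\frac{(i+1)\pi}{k+2}$, $0\le i\le k$, satisfy $\sum x_ix_{i+1}=\cos\frac{\pi}{k+2}\sum x_i^2$. Hence
\[0\le\sum_j\Bigl|\sum_{i=0}^kx_iz_j^i\Bigr|^2=\Bigl(2g-2-\frac{2M}q\cos\frac{\pi}{k+2}\Bigr)\sum_ix_i^2+O(N/q^2).\]
Solving for $M$ gives the bound.
\end{proof}

Let $Z$ be a random class of fixed degree, and let $R,R'$ be uniform in $\cR$, with $Z,R,R'$ independent. We call $Z$ \emph{$\kappa$-masking} if
\begin{equation}\label{eq:mask}
\bigl(\E f(R,Z+R)\bigr)^2\le\kappa\,\E f(R',Z+R)^2
\end{equation}
for every real function $f$ on $\cR\times\Pic$. Roughly speaking, the class $Z+R$ then leaves at least $N/\kappa$ candidates for $R$. The next lemma is the only point where double transitivity, rather than transitivity, is needed.

\begin{lemma}\label{lm:var}
Suppose that $Z$ is $\kappa$-masking and has a $\Gamma$-invariant distribution. Let $R_1,\ldots,R_r$ be uniform in $\cR$, with $Z,R_1,\ldots,R_r$ independent, and put $W=Z+R_1+\ldots+R_r$. Then for every real function $\varphi$ on $\Pic$,
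\[\Var\E[\varphi(W)\mid R_1,\ldots,R_r]\le\frac{r\kappa}N\,\E\varphi(W)^2.\]
\end{lemma}
\begin{proof}
First let $r=1$. Let $p$ be the distribution of $W$, and for $P\in\cR$ let $L_P\in L^2(p)$ be the density of $Z+P$ with respect to $p$. By double transitivity, the Gram matrix of the $L_P$ has a constant diagonal entry $\lambda$ and a constant off-diagonal entry $\lambda'$. The $L_P$ are non-negative, so $\lambda'\ge0$. Taking $f(P,z)=L_P(z)$ in \eqref{eq:mask} gives $\lambda^2\le\kappa\lambda$. Thus, whenever $\sum_Py_P=0$,
\[\Bigl\|\sum_Py_PL_P\Bigr\|^2=(\lambda-\lambda')\sum_Py_P^2\le\kappa\sum_Py_P^2.\]
Apply this to $y_P=\E\varphi(Z+P)-\E\varphi(W)$. Then
\[\sum_Py_P^2=\Bigl\langle\varphi,\sum_Py_PL_P\Bigr\rangle\le\|\varphi\|\Bigl(\kappa\sum_Py_P^2\Bigr)^{1/2}.\]
So $\frac1N\sum_Py_P^2\le\frac\kappa N\|\varphi\|^2$, as required.

For general $r$, let $\Phi=\E[\varphi(W)\mid R_1,\ldots,R_r]$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var\Phi\le\sum_i\E\Var_i\Phi$, where $\Var_i$ is the variance in $R_i$ with the other variables fixed. The case $r=1$, applied to the function $z\mapsto\varphi(z+\sum_{j\ne i}R_j)$, bounds each term by $\frac\kappa N\E\varphi(W)^2$.
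\end{proof}

We will take $r$ of order $g$, so we need $\kappa$ well below $q$. Let $A_t\subseteq\Pic^t$ be the set of classes of sums of $t$ distinct rational places.

\begin{lemma}\label{lm:mask}
Fix $0<\gamma<1$ and put $m=\lceil g/\ln q\rceil$. There is $t\le(1+1/\gamma+o(1))g$ with the following property. If $Z_0$ is uniform in $A_t$ and independent of $Y_m$, then $Z=Z_0+Y_m$ has a $\Gamma$-invariant distribution and is $q^{\gamma+o(1)}$-masking.
\end{lemma}
\begin{proof}
The summands of $Y_g$ are distinct with probability at least $2^{-g}$. By the Cauchy--Schwarz inequality, $4^{-g}\le|A_g|\col(Y_g)$. Hence $\log|A_g|\ge(1-o(1))g$ by Lemma \ref{lm:col}. Since $\log|A_t|\le(2+o(1))g$ for all $t$, there is $t$ with
\[g\le t\le(1+1/\gamma+o(1))g,\qquad|A_{t+1}|\le q^\gamma|A_t|.\]
The invariance is clear. To prove \eqref{eq:mask} we may assume $f\ge0$. Write $\|f\|^2=\E f(R',Z+R)^2$, and split $\E f(R,Z+R)$ according as $Z_0+R$ lies in $A_{t+1}$ or not.

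For the first part, fix the value $y$ of $Y_m$, and let $p(z)=\Pr[Z_0+R=z]$. Exactly $N|A_t|p(z)$ places $P$ satisfy $z-P\in A_t$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\sum_{z\in A_{t+1}}\sum_{P:\,z-P\in A_t}\frac{f(P,z+y)}{N|A_t|}
&\le|A_t|^{-1/2}\sum_{z\in A_{t+1}}\bigl(p(z)\,\E f(R',z+y)^2\bigr)^{1/2}\\
&\le q^{\gamma/2}\bigl(\E f(R',Z_0+R+y)^2\bigr)^{1/2}.
\end{align*}
Averaging over $y$, the first part is at most $q^{\gamma/2}\|f\|$.

For the second part, fix the value $x$ of $Z_0$. The set $B=\{P\in\cR\mid x+P\notin A_{t+1}\}$ is contained in any $t$-set representing $x$, so $|B|\le t$. The class $V=Y_m+R$ is a sum of $m+1$ independent places. Let $M_P$ be the number of them equal to $P$; then $\E M_P^2\le2(m+1)/N$. By symmetry among the summands,
\begin{align*}
\E\bigl[f(R,x+V)\mathbf 1_{R\in B}\bigr]&=\frac1{m+1}\,\E\sum_{P\in B}M_Pf(P,x+V)\\
&\le\Bigl(\frac{2t}{m+1}\,\E f(R',x+V)^2\Bigr)^{1/2}.
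\end{align*}
Averaging over $x$, the second part is $O(\sqrt{\ln q})\|f\|$.
\end{proof}

For $P\in\cR$ and $z$ in the support of $Y_r$, put
\[\Lambda_P(z)=\Pr[Y_{r-1}+P=z]\big/\Pr[Y_r=z].\]
Thus $\E\Lambda_P(Y_r)=1$. By transitivity, the distribution of $\Lambda_P(Y_r)$ does not depend on $P$.

\begin{lemma}\label{lm:ent}
Fix $0<\eta<\theta$. Let $\psi_P=\Lambda_P(Y_r)$ if this is at most $q^\theta$, and $\psi_P=0$ otherwise. For some $r\le(1+1/\eta+o(1))g$, the common value $\tau=\E\psi_P$ is at least $1-\eta/\theta-o(1)$.
\end{lemma}
\begin{proof}
Let $H$ be the Shannon entropy to base $q$. Then $H(Y_g)\ge-\log\col(Y_g)\ge(1-o(1))g$, while $H(Y_r)\le\log h$ for all $r$. So $H(Y_r)-H(Y_{r-1})\le\eta$ for some $r>g$ in the stated range. From the definition of $\Lambda_P$,
\[\frac1N\sum_{P\in\cR}\E\bigl[\Lambda_P(Y_r)\log\Lambda_P(Y_r)\bigr]=H(Y_r)-H(Y_{r-1}).\]
Since $x\log x\ge-1/\ln q$ for $x\ge0$, the left hand side is at least $\theta(1-\tau)-1/\ln q$.
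\end{proof}

\begin{proposition}\label{pr:dense}
There is a constant $c>0$ such that the following holds for large $s$. For some $w\le ag$ there is a set $\cT$ of at least $ch$ pairwise inequivalent effective divisors $T$ of degree $w$, supported on $\cR$, with $\deg T-|\supp T|\le g/\sqrt q$.
\end{proposition}
\begin{proof}
The minimum of $1/\gamma+1/((1-\beta^2)(1-\gamma))$ over $0<\gamma<1$ is $(1+(1-\beta^2)^{-1/2})^2$. By \eqref{eq:const} we can therefore fix positive $\gamma,\theta,\eta$ with
\[\gamma+\theta<1,\qquad1-\eta/\theta>\beta^2,\qquad2+1/\gamma+1/\eta<a.\]
Take $Z$ from Lemma \ref{lm:mask}, and an independent $Y_r=R_1+\ldots+R_r$ from Lemma \ref{lm:ent}. Let $\mu$ be the distribution of $Z+Y_{r-1}$, and $\nu$ that of $W=Z+Y_r$. The degree of $Z+Y_{r-1}$ is $w=t+m+r-1\le ag$.

Let $\rho_P(z)=\E[\psi_P\mid W=z]$. Since $\psi_P\le\Lambda_P(Y_r)$,
\begin{equation}\label{eq:dom}
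\nu(z)\rho_P(z)\le\E\bigl[\Lambda_P(Y_r)\mathbf 1_{W=z}\bigr]=\mu(z-P).
\end{equation}
We claim that $\rho_P$ is nearly constant. Put $\varphi=\rho_P-\tau$ and $\Phi=\E[\varphi(W)\mid R_1,\ldots,R_r]$. The variable $\psi_P$ is a function of $R_1,\ldots,R_r$, and $\E\psi_P^2\le q^\theta$. By Lemma \ref{lm:var} with $\kappa=q^{\gamma+o(1)}$,
\[\E\varphi(W)^2=\E\bigl[(\psi_P-\tau)\varphi(W)\bigr]=\Cov(\psi_P,\Phi)\le\Bigl(q^\theta\,\frac{r\kappa}N\,\E\varphi(W)^2\Bigr)^{1/2}.\]
Hence $\E(\rho_P(W)-\tau)^2\le q^{\theta+\gamma-1+o(1)}=o(1)$. Together with \eqref{eq:dom} this yields, uniformly in $P$,
\begin{equation}\label{eq:aff}
\sum_z\sqrt{\mu(z-P)\nu(z)}\ge\E\sqrt{\rho_P(W)}\ge\sqrt\tau-o(1).
\end{equation}

Let $F(z)=\frac1N\sum_{P\in\cR}\sqrt{\mu(z-P)}$. Averaging \eqref{eq:aff} over $P$ and using the Cauchy--Schwarz inequality gives $\sum_zF(z)^2\ge\tau-o(1)$. On the other hand, the Fourier transform of $F$ is that of $\sqrt\mu$ multiplied by $\frac1N\sum_{P\in\cR}\chi(P)$. By Parseval's identity and Lemma \ref{lm:gap},
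\begin{equation}\label{eq:mass}
\tau-o(1)\le\sum_zF(z)^2\le\beta^2+\frac1h\Bigl(\sum_z\sqrt{\mu(z)}\Bigr)^2.
\end{equation}

Represent each class in $A_t$ by a fixed $t$-set. Then $Z+Y_{r-1}$ is the class of a random divisor $T$, the sum of a $t$-set and of $m+r-1$ independent places. Each of these places repeats an earlier one with probability at most $w/N$. So $\deg T-|\supp T|$ has expectation $O(g/q)$, and it is at most $g/\sqrt q$ with probability $1-o(1)$. Let $B$ be the set of classes of the divisors $T$ with this property. Then $\mu(B)=1-o(1)$, whence $\sum_z\sqrt{\mu(z)}\le\sqrt{|B|}+o(\sqrt h)$. Now \eqref{eq:mass} gives
\[|B|\ge(1-\eta/\theta-\beta^2-o(1))h.\]
Let $\cT$ contain one such divisor from each class in $B$.
\end{proof}

\section{Exactness of the designed minimum distance}
It remains to pass from a positive proportion of the classes to all of them, and to remove repeated places. The loss here is only a factor $e^{O(g)}$, and Lemma \ref{lm:gap} is strong enough to recover it with $O(g)$ further places. We begin with a Cauchy estimate of the kind used in \cite[Section 3]{DH}.

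\begin{lemma}\label{lm:cauchy}
Let $U\subseteq\cR$ have size $u$, with $N/u=O(1)$, and suppose that $|\sum_{P\in U}\chi(P)|\le\beta u$. If $S$ is a uniformly random $r$-subset of $U$, where $1\le r=O(g)$, then $|\E\chi(S)|\le\beta^re^{o(g)}$.
\end{lemma}
\begin{proof}
The number $\binom ur\E\chi(S)$ is the coefficient of $x^r$ in $\prod_{P\in U}(1+\chi(P)x)$. By the inequality of arithmetic and geometric means, this product has absolute value at most $(1+2\beta\varrho+\varrho^2)^{u/2}$ on the circle $|x|=\varrho$. Taking $\varrho=r/(\beta u)$, the coefficient is at most $(e\beta u/r)^r\exp(r^2/(2\beta^2u))$ in absolute value. Finally, $r^2/u=o(g)$, and $\binom ur\ge(u-r)^r/r!=(eu/r)^re^{o(g)}$.
\end{proof}

\begin{lemma}\label{lm:part}
Fix $j\in\{1,2\}$ and $\alpha,\varepsilon>0$ with $j\alpha+\varepsilon\le1$. For large $s$ there is a partition of $\supp D$ into sets $U_0,U_1,\ldots,U_j,U$ such that
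\begin{enumerate}
\item[\rm(i)] $|U_0|\ge(1-j\alpha-2\varepsilon)n$ and $|U|\ge\varepsilon n/2$;
\item[\rm(ii)] $|\sum_{P\in U}\chi(P)|\le\beta|U|$ for all $\chi\ne1$;
\item[\rm(iii)] for $1\le i\le j$ there is a family $\cF_i$ of pairwise inequivalent subsets of $U_i$, of a common size $w_i\le ag$, with $\prod_i|\cF_i|\ge(\alpha^{ag}h)^je^{-o(g)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\cT$ from Proposition \ref{pr:dense}, and choose $\sigma_1,\ldots,\sigma_j\in\Gamma$ uniformly and independently. For $(T_1,\ldots,T_j)\in\cT^j$, let $S_i$ consist of the places of $\supp(\sigma_iT_i)\cap\supp D$ which lie in no $\supp(\sigma_{i'}T_{i'})$ with $i'<i$. The sets $S_i$ are disjoint, and the divisors $E_i=\sigma_iT_i-S_i$ are effective. By transitivity, the expectation of $\sum_i\deg E_i$ is at most
\[2g/\sqrt q+2w(N-n)/N+w^2/N=(2+o(1))g/\sqrt q.\]
So we can fix the $\sigma_i$ in such a way that $\sum_i\deg E_i\le5g/\sqrt q$ for at least half of the tuples. For these there are at most $(N+1)^{10g/\sqrt q}=e^{o(g)}$ possibilities for $(E_1,\ldots,E_j)$. Hence some set $\mathcal P$ of at least $h^je^{-o(g)}$ tuples has the same $(E_1,\ldots,E_j)$. Within $\mathcal P$, for each $i$, the sets $S_i$ have a common size, $S_i$ determines $T_i$, and distinct $S_i$ are inequivalent.

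Now put the places of $\supp D$ independently into each of $U_1,\ldots,U_j$ with probability $\alpha$, into $U$ with probability $\varepsilon$, and into $U_0$ otherwise. A tuple in $\mathcal P$ has $S_i\subseteq U_i$ for all $i$ with probability at least $\alpha^{jag}$. Therefore, with probability at least $\alpha^{jag}/2=e^{-O(g)}$, this happens for at least $\alpha^{jag}|\mathcal P|/2$ tuples. In that event (iii) holds, with $\cF_i$ the family of the sets $S_i$ occurring in these tuples.

By Lemma \ref{lm:gap}, the sum of any $\chi\ne1$ over $\supp D$ has absolute value at most $(\beta_0+o(1))n$. Apply Hoeffding's inequality \cite[Theorem 2.8]{BLM} to $|U_0|$, to $|U|$, and to the real and imaginary parts of each $\sum_{P\in U}\chi(P)$. As $\beta_0<\beta$, it shows that (i) or (ii) fails with probability $O(he^{-c'N})$ for a constant $c'>0$. Since $\ln h=o(N)$ and $g=o(N)$, this is less than $\alpha^{jag}/2$ for large $s$. So some partition has all three properties.
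\end{proof}

We can now prove the main result. Recall that $(c_1,c_2)$ is $(8,32)$ for the Hermitian curve, $(12,84)$ for the Suzuki curve and $(24,480)$ for the Ree curve.

\begin{theorem}\label{th:main}
Let $\cX$ be a Hermitian, Suzuki or Ree curve of genus $g$ with $N$ rational places, over a sufficiently large field. Let $D$ be a sum of $n\ge N-g$ distinct rational places.
\begin{enumerate}
\item[\rm(i)] If $c_2g\le\delta\le n-c_2g$, then every divisor of degree $\delta$ is equivalent to a sum of distinct places of $\supp D$. Consequently, for every divisor $G$, a code $C_L(D,G)$ or $C_\Omega(D,G)$ with designed minimum distance $\delta$ has minimum distance exactly $\delta$.
\item[\rm(ii)] If $c_1g\le\delta\le n-c_1g$, then $d=\delta$ for almost all classes $C\in\Pic^\delta$, and for the codes $C_\Omega(D,P)$ from almost all places $P$ of degree $\delta+2g-2$.
\end{enumerate}
Both statements fail if the constant is replaced by one less than $2$.
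\end{theorem}
\begin{proof}
By Lemmas \ref{lm:support} and \ref{lm:eff}(iii), it suffices to represent all, or almost all, classes of degree $\delta$ by subsets of $\supp D$. Since $S\sim C$ if and only if $D-S\sim D-C$, we may assume $\delta\le n/2$.

For (i) we use Lemma \ref{lm:part} with $j=2$. Choose $S_1\in\cF_1$, $S_2\in\cF_2$ and an $r$-subset $S$ of $U$ uniformly and independently, where $r=O(g)$. These three sets are disjoint. By \eqref{eq:pars}, $\sum_\chi|\E\chi(S_i)|^2=h/|\cF_i|$. Fourier inversion, Lemma \ref{lm:cauchy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:final}
\bigl|h\Pr[S_1+S_2+S\in z]-1\bigr|\le\frac{\beta^re^{o(g)}h}{\sqrt{|\cF_1||\cF_2|}}\le\beta^r\alpha^{-ag}e^{o(g)}
\end{equation}
for every class $z$ of degree $w_1+w_2+r$. If the right hand side is less than $1$, then every such class is represented. Fix a constant $M>c_2$ with $8^a\beta^{M-2a}<1$.

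\smallskip\noindent\textbf{Case 1:} $c_2g\le\delta\le Mg$.
By \eqref{eq:const} we can fix $\alpha<1/2$ with $\alpha^{-a}\beta^{c_2-2a}<1$. Take $\varepsilon=1-2\alpha$ and $r=\delta-w_1-w_2\ge(c_2-2a)g$. The right hand side of \eqref{eq:final} then tends to $0$.

\smallskip\noindent\textbf{Case 2:} $Mg\le\delta\le n/2$.
Take $\alpha=\varepsilon=1/8$ and $r=\lfloor(M-2a)g\rfloor$. Again the right hand side of \eqref{eq:final} tends to $0$. Since $|U_0|\ge n/2$, we may add to $S_1+S_2+S$ a fixed subset of $U_0$ of size $\delta-w_1-w_2-r\ge0$. This gives every class of degree $\delta$, and (i) is proved.

\smallskip
For (ii) we may now assume $c_1g\le\delta\le c_2g$. Fix $\alpha<1$ with $\alpha^{-a}\beta^{2(c_1-a)}<1$, and use Lemma \ref{lm:part} with $j=1$ and $\varepsilon=1-\alpha$. With $r=\delta-w_1\ge(c_1-a)g$ we obtain
\[\Delta(S_1+S)\le\beta^{2r}e^{o(g)}h/|\cF_1|\le\beta^{2r}\alpha^{-ag}e^{o(g)}=o(1).\]
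So almost all classes of degree $\delta$ are represented.

Finally, if $\delta\le cg$ with a constant $c<2$, then $\frac23(g+\delta)-\delta\ge\frac13(2-c)g$. By Theorem \ref{th:typical}, almost all classes then have $d>\delta$.
\end{proof}

The theorem also determines generalized Hamming weights. Let $d_i$ be the least support size of an $i$-dimensional subcode, and let $\gamma_i$ be the least degree of a divisor $A$ with $\ell(A)\ge i$. The bound $d_i\ge\delta+\gamma_i$ is due to Munuera \cite{Mu} and to Yang, Kumar and Stichtenoth \cite{YKS}.

\begin{corollary}
In the setting of Theorem \ref{th:main}, if $c_2g\le\delta+\gamma_i\le n-c_2g$ then $d_i=\delta+\gamma_i$ for every $G$.
\end{corollary}
\begin{proof}
The lower bound follows from Lemma \ref{lm:support}. Take $A$ of degree $\gamma_i$ with $\ell(A)\ge i$. By Theorem \ref{th:main} there is $S\subseteq\supp D$ with $S\sim C+A$. Then $\ell(S-C)\ge i$ and $|S|=\delta+\gamma_i$.
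\end{proof}

\section{Examples and comparisons}\label{sec:ex}
Let $\cX$ be the Hermitian curve, with $q$ large, and let $D$ be the sum of its $n=q^3$ affine rational places. The table collects our results; the first two rows hold up to $o(g)$.
\[\begin{array}{|c|c|c|}
\hline\mbox{range of $\delta$}&\mbox{divisor classes}&\mbox{improvement $d-\delta$}\\ \hline\hline
1\le\delta\le g/2&\mbox{almost all}&(2g-\delta)/3\\
g/2\le\delta\le2g&\mbox{almost all}&\mbox{between $(2g-\delta)/3$ and $g/2$}\\
8g\le\delta\le n-8g&\mbox{almost all}&0\\
32g\le\delta\le n-32g&\mbox{all}&0\\ \hline
\end{array}\]

\begin{enumerate}
\item[a)] In the range of the last row, $2g-2<\deg G<n$, so the dimension depends only on $\deg G$. Every Hermitian code in this range therefore has the same parameters as the one-point code of the same degree. This covers all but $64g$ of the values $1\le\delta\le n$.

\item[b)] For a place $P$ of degree $3$, the code $C_\Omega(D,mP)$ of \cite{MM,KN} has minimum distance exactly $3m-q^2+q+2$ whenever $17q^2\le3m\le q^3-15q^2$. The bounds in \cite{KN} concern $3m\le2q^2-q-2$, and we do not determine the minimum distance of those particular codes.

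\item[c)] In our notation, the closed form of the Xing--Chen bound quoted in \cite[Section 6]{KN} reads $d\ge(2\delta+2g-1)/(4+\log_qe)$, which is about $\frac12(g+\delta)$. For $\delta\le g/2$, Theorem \ref{th:typical} shows that the true coefficient for almost every place is $\frac23$. For instance, at $\delta=\lfloor g/2\rfloor$ almost every place doubles the designed minimum distance, up to $o(g)$.
\end{enumerate}

Some questions remain. We have not computed how large $q$ must be. The threshold beyond which almost all classes give $d=\delta$ lies between $(2-o(1))g$ and $8g$. We expect it to be $(2+o(1))g$, with $d=\frac23(g+\delta)+o(g)$ for almost all classes whenever $\delta\le2g$, but we have not proved this. Nor do our results exclude that, for $\delta<32g$, a few exceptional divisors do better than the typical one.

\end{document}
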